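# Fast-slow chemical reactions beyond detailed balance: existence and nonexistence of the Hamilton–Jacobi limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large-volume fluctuations of a mass-action network with two time scales are governed by an $\varepsilon$-dependent Hamilton–Jacobi equation (HJE). Gao and Stephan proved that its solution converges as $\varepsilon\to0$ when the fast reactions are in detailed balance. We show that for general networks there is no limit. We construct a reversible mass-action network, with rate constants independent of $\varepsilon$ apart from the factor $1/\varepsilon$, for which the solutions fail to converge on an open set, in every sufficiently large domain. The action of the slow species has no $\Gamma$-limit, and the slow species satisfy no joint large deviation principle, even when the volume grows arbitrarily fast. We also prove that the limit exists for every network whose fast transitions can be completed in time $S$ at an extra cost $O(S^{-1-\theta})$. This covers uniformly hyperbolic chaos. If the slow species do not act on the fast ones, the limit exists for arbitrary fast dynamics.

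## 1. Introduction

Reaction rates in a cell often differ by orders of magnitude, and models are routinely reduced by eliminating the fast reactions. A good reduction preserves the probabilities of rare fluctuations as well as the typical behavior. Since fast reactions are often driven far from equilibrium, one would like a reduction that is valid whatever the fast kinetics. In this paper we show that none exists, and we give general conditions under which a limit does exist.

Consider reversible reactions $r\in\mathcal R_{\rm slow}\cup\mathcal R_{\rm fast}$ among $I$ species. Their intensities are $\Psi_r^\pm(x)=k_r^\pm x^{\gamma_r^\pm}$ with $k_r^\pm>0$, and their reaction vectors are $\gamma_r=\gamma_r^--\gamma_r^+$. For $\bullet\in\{\rm slow,fast\}$ put
$$H_\bullet(x,p)=\sum_{r\in\mathcal R_\bullet}\Psi_r^+(x)(e^{\gamma_r\cdot p}-1)+\Psi_r^-(x)(e^{-\gamma_r\cdot p}-1),$$
and let $R_\bullet=\partial_pH_\bullet(\cdot,0)$ and $\Gamma_\bullet=\operatorname{span}\{\gamma_r:r\in\mathcal R_\bullet\}$. Typical trajectories solve
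$$\dot x=R_{\rm slow}(x)+\varepsilon^{-1}R_{\rm fast}(x).\tag{RRE$_\varepsilon$}$$
On a bounded open set $\Omega$ with $\overline\Omega\subset\mathbb R_+^I=(0,\infty)^I$, fluctuations are described by the state-constraint problem
$$\begin{gathered}\partial_tu^\varepsilon+H_{\rm slow}(x,\nabla u^\varepsilon)+\varepsilon^{-1}H_{\rm fast}(x,\nabla u^\varepsilon)=0,\\ u^\varepsilon(x,t)=\inf\{u_0(\mathrm x(0))+\mathcal L_\varepsilon(\mathrm x):\ \mathrm x\in \mathrm{AC}([0,t];\overline\Omega),\ \mathrm x(t)=x\},\end{gathered}\tag{HJE$_\varepsilon$}$$
where $\mathcal L_\varepsilon$ is the action. We take the second line as the definition of $u^\varepsilon$. On regular domains it is the viscosity solution [Mit08, GS24]. The datum $u_0$ is *well prepared* if $u_0\in C^1(\overline\Omega)$ and $\nabla u_0\perp\Gamma_{\rm fast}$.

Gao and Stephan [GS24] proved convergence of $u^\varepsilon$ on the slow manifold, and $\Gamma$-convergence of $\mathcal L_\varepsilon$. They assume that the fast reactions are in detailed balance and have one equilibrium in each class $x+\Gamma_{\rm fast}$. The Hamiltonian is analytic and convex for every network, so one might expect that these assumptions only affect the form of the limit.

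**Challenges and strategies:** The difficulty is the feedback of the slow species on the fast ones. A fast state may be viable only at one value of a slow concentration, and an error $\delta$ in that concentration then costs up to $\delta^2/\varepsilon$ per unit time. A path can hold the concentration in place by alternating between fast states that push it in opposite directions. It must then switch about $\varepsilon^{-1/2}$ times, with fast time $S\approx\varepsilon^{-1/2}$ available for each switch. So the critical cost of a switch is $1/S$.

For nonexistence, we build a fast flow in which a switch must cross infinitely many resonances, each passable only in a prescribed region. Its cost is slightly larger than $1/S$. A second resonance, governed by a frequency $\alpha$, removes the restriction on the slow concentration when $\alpha$ is rational, but not when $\alpha$ is Diophantine. A Baire argument then gives values of $\alpha$ for which both behaviors recur as $\varepsilon\to0$. For existence, we cut pieces out of optimal paths and show that $u^\varepsilon$ is almost monotone in $\varepsilon$.

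**Main result:** Let $V_S(x,x')$ be the least action of the fast reactions alone needed to go from $x$ to $x'$ in $\overline\Omega$ in fast time at most $S$. Then $V=\inf_SV_S$ is the fast quasipotential. We use two conditions.

- **(SC)** *Shortcuts.* There are $C_0$ and $\theta\in(0,1]$ such that $V_S\le(1+C_0S^{-\theta})V+C_0S^{-1-\theta}$ for all $S\ge1$ and all $x,x'\in\overline\Omega$ with $x'-x\in\Gamma_{\rm fast}$.
- **(NF)** *No feedback.* We have $x=(y,z)$ and $\Omega=\Omega_y\times\Omega_z$. The fast reactions involve only the species $y$, and the slow reactions change only $z$.

**Main Theorem.**

**(I)** *There are a reversible mass-action network with concentrations $x=(y,q_1,q_2)\in\mathbb R_+^{20}\times\mathbb R_+^2$ and rate constants affine in $\alpha\in[1,2]$, and a compact set $K_0\subset\mathbb R^{22}_+$, with the following property. For every $\alpha$ in a dense $G_\delta$ set there are sequences $\varepsilon_k',\varepsilon_k''\to0$ for which (a) and (b) hold.*

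*(a) Let $u_0=(q_2-1)^2$, which is well prepared. For every $\Omega\supset K_0$ and $t_0>0$ there are $\eta>0$ and a nonempty open set $\mathcal O\subset\Omega$ such that*
$$\limsup_k u^{\varepsilon_k'}\le\eta/2<\eta\le\liminf_ku^{\varepsilon_k''}\qquad\text{on }\mathcal O\times[t_0,\infty).$$

*(b) There are a box $\Omega$ and $c,C>0$ such that for every $u_0\in C(\overline\Omega)$, $x\in\overline\Omega$ and $t>0$,*
$$\limsup_ku^{\varepsilon_k'}(x,t)\le\max u_0+C,\qquad\liminf_ku^{\varepsilon_k''}(x,t)\ge\min u_0+ct-C.$$

**(II)** *For any reversible network, let $\Omega$ be convex and $u_0$ well prepared. If (SC) or (NF) holds, then $\lim_{\varepsilon\to0}u^\varepsilon(x,t)$ exists in $\mathbb R\cup\{+\infty\}$ for every $(x,t)\in\Omega\times(0,\infty)$.*

By (a), nonconvergence is not caused by the boundary. By (b), it can occur at every point and for every initial datum once $t$ is large. It passes to the action functional and to the stochastic process (Corollary 5.1), and no genericity assumption on the rate constants excludes it (Corollary 5.2). The example violates (NF) only because one slow species catalyzes fast reactions.

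Condition (SC) holds for uniformly hyperbolic fast dynamics, and for all fast subnetworks of rank one, with arbitrary bifurcations (Proposition 6.2). In particular, it holds in the setting of [GS24] on convex domains. There (II) gives convergence of the whole family also off the slow manifold.

The results have limitations. The network in (I) is designed for the purpose and has high molecularity, and the exceptional values of $\alpha$ form a Lebesgue null set. Part (II) gives no closed formula for the limit.

Earlier work on this limit assumes that the fast dynamics is simple. The rate equation was treated in [Bot03], detailed-balanced networks in [MPS21], and linear networks in [PR23]. Large deviation principles with an ergodic fast component are proved in [LL17, KS20]. Weakly perturbed fast dynamics was studied near stable equilibria in [BZ22], near bifurcations in [GV17], and for planar Hamiltonian flows in [Kum16]. The general singular perturbation theory of [AB10] rests on ergodicity. The well-known counterexample to stochastic homogenization [Zil17] uses a nonconvex Hamiltonian, whereas ours is convex.

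Several tools are borrowed. Approximation by rational frequencies is in the spirit of [AK70]. The realization in Section 3 develops ideas of [BCY20, CJY20]. The cutting argument in Section 6 is related to Burago's lemma [Bur92] as used in [TY21], and loop erasure is a device of [FW12].

The paper is organized as follows. Section 2 collects estimates for the Lagrangians. Section 3 constructs the network, and Section 4 bounds its action for rational and for Diophantine $\alpha$. Sections 5 and 6 prove (I) and (II).

## 2. Setup and basic properties of the action

In this section we fix notation and record three estimates. Let $L_\bullet(x,\cdot)$ be the Legendre transform of $H_\bullet(x,\cdot)$. It is finite exactly on $\Gamma_\bullet$, and
$$\mathcal L_\varepsilon(\mathrm x)=\min\Big\{\int L_{\rm slow}(\mathrm x,v_s)+\varepsilon^{-1}L_{\rm fast}(\mathrm x,v_f)\,dt:\ \dot{\mathrm x}=v_s+\varepsilon^{-1}v_f\Big\}.$$
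We call the two terms the slow and the fast action. Primes denote derivatives in the fast time $\tau=t/\varepsilon$. In that time the fast action is $\int L_{\rm fast}\,d\tau$.

**Lemma 2.1.** *Let $L,R,\Gamma$ belong to the slow or to the fast reactions, with any smooth positive intensities. The following hold uniformly on compact subsets of $\mathbb R_+^I$.*

1. *For $a\in\Gamma$ we have $c\min(|a|,|a|^2)\le L(x,R(x)+a)\le C|a|^2$. Also $M|v|\le L(x,v)+C_M$ for each $M$.*
2. *Let $\ell\le\eta\le1$ with $\ell$ small. If the intensities and the velocity are multiplied by factors $1+O(\ell)$, the new Lagrangian is at most $(1+C\eta)L+C\ell^2/\eta$.*
3. *Let $\varphi$ be $C^1$ with $R\cdot\nabla\varphi<0$ on a compact set. Then $\lambda\nabla\varphi\cdot v\le L(x,v)$ on that set, for some $\lambda>0$.*

By (3), crossing a layer against the drift has a positive cost that does not depend on the time taken.

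*Proof.* For $p\in\Gamma$ we have $H\ge R\cdot p+c|p|^2$, and $H\le R\cdot p+C|p|^2$ if $|p|\le1$. Duality gives the first claim in (1), and testing with $|p|=M$ gives the second. For (3), note that $H(x,\lambda\nabla\varphi)\le0$ for small $\lambda$.

For (2), recall that $L$ is the minimum of $\sum\mathcal H(J_r^\pm|\Psi_r^\pm)$ over nonnegative fluxes with $v=\sum(J_r^+-J_r^-)\gamma_r$, where $\mathcal H(J|\Psi)=J\log(J/\Psi)-J+\Psi$. By homogeneity of $\mathcal H$ it suffices to change the intensities. With $\lambda=\log(\Psi/\tilde\Psi)=O(\ell)$,
$$\mathcal H(J|\tilde\Psi)=\mathcal H(J|\Psi)+\lambda(J-\Psi)+O(\ell^2).$$
Young's inequality gives $\lambda(J-\Psi)\le\eta\mathcal H(J|\Psi)+\eta\Psi(e^{\lambda/\eta}-1-\lambda/\eta)$, which proves (2). ∎

## 3. A fast-slow network with an attracting torus

In this section we define a flow on $\mathbb T^{10}$ and realize it exactly by reversible reactions.

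### 3.1. The fast flow

The ten angles are $z=(\sigma,\upsilon,\zeta,\chi,\psi,\phi,w_1,w_2,w_3,\nu)$. Put
$$s=\cos\sigma,\quad r=\cos\upsilon,\quad\xi=\sin\zeta,\quad w=w_1+iw_2,\quad D=\sum_{j=1}^3(1-\cos w_j),$$
and $g(\chi,\phi)=\sum_{m,n\ge1}2^{-m-n}\cos(m\chi-n\phi)$. The flow $z'=F(z,q_1)$ is
$$\begin{aligned}&\sigma'=\upsilon'=\zeta'=0,\qquad\chi'=1,\quad\psi'=s,\quad\phi'=\alpha,\\&w'=\kappa(1-s^2)\sum_{n\ge1}2^{-n}\big(r-(-1)^n\big)e^{i(n\psi-\chi)},\\&w_3'=\kappa\big(q_1-1+\xi g(\chi,\phi)\big),\\&\nu'=D(1+\cos\nu)-\sin\nu\cos\nu.\end{aligned}\tag{3.1}$$
The series are geometric. Hence $F$ is a quotient of trigonometric polynomials with a common positive denominator $E$.

The variable $\nu$ is an irreversible switch that is thrown if some $w_j$ reaches $\pi$. To avoid this, a path must keep $q_1$ near $1$, and it must cross each resonance $s=1/n$ with $r$ near $(-1)^n$.

In the coordinate $\Theta=\tan(\nu/2)$,
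$$\Theta'=D-\Theta\frac{1-\Theta^2}{1+\Theta^2}.\tag{3.2}$$
Fix a smooth nondecreasing function $\Xi$ that equals $-\frac12$ on $[0,1]$ and $12$ on $[2,\infty)$. Choose $\kappa\le\frac1{30}$ so small that $|\Xi(D)'|\le\frac1{16}$ along (3.1) for $q_1\in[\frac12,\frac32]$. Then
$$|\Theta|'\ge3\ \text{ if }|\Theta|\ge10,\qquad(\Theta-\Xi(D))'\ge\tfrac1{16}\ \text{ if }-\tfrac14\le\Theta-\Xi(D)\le0.\tag{3.3}$$
The first inequality uses $0\le D\le6$. For the second, if $D\le1$ then $\Theta\in[-\frac34,-\frac12]$ and $\Theta'\ge\frac18$. If $D\ge1$ then $\Theta\ge-\frac34$ and $\Theta'\ge\frac12$.

### 3.2. Realization by reversible reactions

For $y\in\mathbb R_+^{20}$ put $X_i=y_i-y_i^{-1}$, which is a diffeomorphism onto $\mathbb R^{20}$. Define
$$Z_j=X_{2j-1}+iX_{2j},\qquad P_j=|Z_j|^2-1,\qquad\Phi=\sum_{j=1}^{10}P_j^2,\qquad\mathbb M=\{\Phi=0\}.$$
Near the torus $\mathbb M$ the angles $z_j=\arg Z_j$ are well defined. We also index $Z_j$ by the name of its angle. Put
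$$\beta=\Phi+(\operatorname{Im}Z_\sigma)^2+\tfrac12\sum_{j\in\{w_1,w_2,w_3,\nu\}}|Z_j-1|^2\ge0.$$
On $\mathbb M$ we have $\beta=1-s^2+D+1-\cos\nu$. We write $y^{[n]}=\prod_iy_i^n$.

**Lemma 3.1.** *Let $f$ be a Laurent polynomial vector field whose exponents satisfy $|m|_1\le N$, where $N\geq1$. Let $G=\sum_i(y_i^{-N}-y_i^N)e_i$. Then $y^{[N+4]}(f+\Phi G)$ is the drift of a reversible mass-action network. Its reactions depend only on $N$, and their vectors span $\mathbb R^{20}$.*

*Proof.* We have $P_j=y_{2j-1}^2+y_{2j-1}^{-2}+y_{2j}^2+y_{2j}^{-2}-5$. So the exponents of $\Phi$ have norm at most $4$, and those of norm $4$ have positive coefficients.

Write $f+\Phi G=\sum y^mf_m$ and $B=\{|m|_1\le N+4\}$. Let $\mathcal V$ consist of the lattice points in $\operatorname{int}B$ and the exponents of $\Phi G$ on $\partial B$. It contains the vertices of $B$. For $m\in\mathcal V\cap\partial B$, the vector $f_m$ is a nonempty sum of positive multiples of vectors $-\operatorname{sgn}(m_i)e_i$ with $m_i\ne0$. Thus $m+tf_m\in\operatorname{int}B$ for every $m\in\mathcal V$ and small $t>0$.

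An interior point of $B$ is a convex combination of all points of $\mathcal V$ with positive weights. Therefore $f_m=\sum_{m'\ne m}k_{mm'}(m'-m)$ with all $k_{mm'}>0$. Take the complete graph on $\mathcal V+(N+4,\dots,N+4)$ with these rate constants. ∎

**Proposition 3.2.** *There are a reversible network with $\Gamma_{\rm fast}=\mathbb R^{20}\times\{0\}$ and $\Gamma_{\rm slow}=\{0\}\times\mathbb R^2$, and smooth positive functions $\varrho,d_1,d_2$ of $y$, with the following properties. The fast rate constants are affine in $\alpha$, and nothing else depends on $\alpha$.*

1. *On $\mathbb M$, the field $R_{\rm fast}/\varrho$ is tangent to $\mathbb M$ and equals (3.1).*
2. *$R_{\rm fast}\cdot\nabla\Phi\le-c\Phi$ near $\mathbb M$, uniformly for $q_1\in[\frac12,\frac32]$ and $\alpha\in[1,2]$.*
3. *$R_{\rm slow}/\varrho=\big(\operatorname{Re}Z_\sigma+(1-q_1)d_1,\ \beta+(1-q_2)d_2\big)$.*

*Proof.* Write $F=F^0+q_1F^1+\alpha F^2$. Extend $E$ and $\hat F^k=E^2F^k$ from $\mathbb M$ to real polynomials in $X$. For $k=0,1,2$ consider the field $Z_j'=i\hat F_j^kZ_j-P_jZ_j$. In the variables $y$, multiplication by $\Pi=\prod_i(1+y_i^{-2})$ turns it into a Laurent polynomial field $f^k$.

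Apply Lemma 3.1 with one large $N$ to realize $b^k=y^{[N+4]}(f^k+\Phi G)$. Add the first slow species as a catalyst to the reactions of $b^1$, and multiply the rate constants of $b^2$ by $\alpha$. Then $R_{\rm fast}=b^0+q_1b^1+\alpha b^2$, and (1) holds with
$$\varrho=y^{[N+4]}\,\Pi\,(E^2+\Phi)>0.$$
Moreover $P_j'=-2(1+q_1+\alpha)y^{[N+4]}\Pi|Z_j|^2P_j+O(\Phi)$ along $R_{\rm fast}$, which gives (2).

For large $N$, the function $\varrho\operatorname{Re}Z_\sigma$ is a polynomial. Write it as $\sum_m(k_m^+-k_m^-)y^m$ with $k_m^\pm>0$. The slow reactions $m\rightleftharpoons m+Q_1$ with these constants give $q_1$ the drift $\varrho\operatorname{Re}Z_\sigma+(1-q_1)\sum k_m^-y^m$. Treat $q_2$ and $\varrho\beta$ in the same way. ∎

**Change of clock.** Dividing all intensities by $\varrho$ amounts to the reparametrization $d\tilde t=\varrho(y)\,dt$. This preserves the action of every path. On compact sets it changes durations by a factor bounded above and below. *Through the end of Section 4 we use the new clock and omit the tilde.*

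### 3.3. The safe region

For small $\Phi_0$ and $\beta_0$ put
$$\mathsf U=\{\Phi\le\Phi_0,\ \Xi(D)-\tfrac14\le\Theta\le11\},\qquad\mathsf C=\{\beta\le\beta_0\}.$$
In $\mathsf U$ we have $D<2$, so each $w_j$ has a continuous lift to $(-\pi,\pi)$.

**Lemma 3.3.** *One can choose $\Phi_0,\beta_0,c_0>0$, independently of $\alpha$, so that $\mathsf C\subset\mathsf U$ and the following hold for paths with $q_1\in[\frac12,\frac32]$. A path from $\mathsf C$ to $\{\Phi\ge\Phi_0\}$ has fast action at least $c_0$. So does a path that starts in $\mathsf C$, leaves $\mathsf U$ and returns to $\mathsf C$.*

*Proof.* Choose $\Phi_0$ so that Proposition 3.2(2) holds in the tube $\{\Phi\le\Phi_0\}$. We also require that the derivatives in (3.3) stay positive there, the first one for $10\le|\Theta|\le11$. Choose $\beta_0$ so that $\mathsf C\subset\{\Phi\le\Phi_0/2,\ D\le1,\ |\Theta|\le\frac14\}$.

A path from $\mathsf C$ to $\{\Phi\ge\Phi_0\}$ crosses the layer $\Phi_0/2\le\Phi\le\Phi_0$ against the drift. Now consider an excursion that stays in the tube. If it reaches $|\Theta|=11$, it crosses $10\le|\Theta|\le11$ against the drift on its return. Otherwise it leaves $\mathsf U$ by crossing $-\frac14\le\Theta-\Xi(D)\le0$ against the drift. In each case Lemma 2.1(3) applies. ∎

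## 4. Estimates for the action functional

In this section we show that holding $q=(q_1,q_2)$ at $\mathbf 1=(1,1)$ is asymptotically free for rational $\alpha$, and costly for Diophantine $\alpha$.

### 4.1. Rational frequencies

Let $y^*\in\mathbb M$ have $\upsilon=\pi$ and all other angles zero, and put $x^*=(y^*,\mathbf 1)$. Let
$$\mathsf A=\{y\in\mathbb M:\ \sigma=\zeta=w_1=w_2=w_3=0,\ 0\le\Theta\le\tfrac12\}.$$
For a path on $\mathbb M$ we call $a=z'-F(z,q_1)$ its *control*. Its fast action is at most $C\int|a|^2d\tau$.

**Proposition 4.1.** *Let $\alpha$ be rational and $k\ge1$. For all small $\varepsilon$ the following holds.*

$(\mathrm U_k)$ *There is a path in $\mathbb M\times[1,1+\frac1k]\times\{1\}$ from $x^*$ to $\mathsf A\times\{\mathbf 1\}$ with duration at least $k$ and action less than $1/k$.*

*Proof.* We never control $\chi,\psi,\phi,\nu$. In particular $(\chi,\phi)=(\tau,\alpha\tau)$.

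**Step 1: Switching between $s=1$ and $s=-1$.** For $N\ge2$ and $s\in[-1,1]$ put $\upsilon_N(s)=\pi/\max(s,1/N)$, and
$$a_n(s)=\frac{\cos\upsilon_N(s)-(-1)^n}{ns-1},\qquad W=-i\kappa(1-s^2)\sum_{n=1}^N2^{-n}a_n(s)e^{i(n\psi-\chi)}.$$
On $[1/N,1]$, the function $na_n$ is a divided difference of $\cos(\pi/s)$. For $s\le1/N$ its numerator is constant, and is zero if $n=N$. Hence $a_n$ is Lipschitz with constant $O(N^4)$.

We claim that $|a_n|\le2\pi n$. For $s\le1/(2n)$ the denominator is at least $\frac12$ in modulus. For $s\ge\max(1/(2n),1/N)$ use $|\cos(\pi/s)-\cos\pi n|\le\pi|1-ns|/s$. For $s\le1/N$ we have $|a_n(s)|\le|a_n(1/N)|$. So the claim holds, and $|W|\le4\pi\kappa$.

The derivative $(\partial_\chi+s\partial_\psi)W$ equals the right side of the $w$-equation at $\upsilon=\upsilon_N(s)$, up to $O(2^{-N})$. Move $\sigma$ between $0$ and $\pi$, in either direction, at constant speed in fast time $2^N$. Meanwhile set $\upsilon=\upsilon_N(s)$ and $w=W$. This *switch* starts and ends with $w=0$, and its fast action is
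$$O(N^82^{-N}).\tag{4.1}$$

**Step 2: Compensating the error in $q_1$.** The function $g(\tau,\alpha\tau)$ is periodic. Its mean is $\bar g=\sum_{m=\alpha n}2^{-m-n}>0$. For $|q_1-1|\le\bar g/2$ set
$$\xi=-\frac{q_1-1}{\bar g},\qquad\zeta=\arcsin\xi,\qquad w_3=\kappa\xi\int_0^\tau\big(g(\tau',\alpha\tau')-\bar g\big)d\tau'.$$
Then $|w_3|\le C_\alpha|q_1-1|$. If $|\dot q_1|\le1$, the controls of $\zeta$ and $w_3$ are $O_\alpha(\varepsilon)$.

**Step 3: The path.** Fix a small $\delta\le1/k$ and keep $q_2=1$. With $s=1$, raise $q_1$ from $1$ to $1+\delta$ at unit speed. Switch to $s=-1$ with $q$ frozen, lower $q_1$ to $1$ at unit speed, and switch back. Repeat this cycle $n=\lceil k/(2\delta)\rceil$ times, using Step 2 throughout.

Along this path $D\le\frac14$. By (3.2), $\Theta$ stays in $[0,\frac12]$ and $\Theta'\le D-\Theta/2$. So the path ends in $\mathsf A$, and
$$\int(1-\cos\nu)\le\int\Theta\le2\int D.$$
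The switches take total time $O(\varepsilon)$. Outside them, $1-s^2=0$ and $D=O_\alpha(\delta^2)$. Hence $\int\beta\,dt\le C_\alpha k\delta^2+O(\varepsilon)$.

Outside the switches, Proposition 3.2(3) gives $L_{\rm slow}\le C(\delta^2+\beta)$. The total action is therefore at most
$$C_\alpha k\delta^2+CnN^82^{-N}+O(\varepsilon).$$
Choose $\delta$, then $N$, then $\varepsilon$. ∎

The next lemma connects the end of this path to an open set. Let $\mathbb M^\dagger=\mathbb M\cap\{\nu=\pi\}$.

**Lemma 4.2.** *Let $\eta$ be small. Every point $x$ within distance $\eta$ of $\mathbb M^\dagger\times\{\mathbf 1\}$ can be reached from $\mathsf A\times\{\mathbf 1\}$, starting at any point of that set, with action at most $C\eta+o(1)$ as $\varepsilon\to0$. The path stays within distance $C\eta$ of $\mathbb M\times\{\mathbf 1\}$.*

*Proof.* First hold $q=\mathbf 1$ for time $\eta$. In the first half of this time, raise $w_3$ to $\pi$ at constant speed, and in the second half leave it there. Then $\Theta'\ge\frac32$ in the second half, so $\Theta\ge10$ at the end.

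Next move $q$ linearly to its target in time $\eta$. Each of the first nine equations of (3.1) involves only earlier angles and $q_1$. So we can successively choose constant controls of size at most $\pi\varepsilon/\eta$ that bring these nine angles to any prescribed values. By (3.3), $\nu$ ends at $\pi+o(1)$.

Finish along a straight segment of length $O(\eta)$ at unit fast speed. The slow action is $O(\eta)$, and the fast action is $O(\varepsilon/\eta)+O(\eta)$. ∎

### 4.2. Diophantine frequencies

Call $\alpha$ Diophantine if $|m-n\alpha|\ge c_\alpha n^{-2}$ for all $m,n\ge1$. Put $\bar\beta=\frac12\min(\beta_0,\frac18)$ and $K_j=[1/j,j]^{20}$. Note that $\mathbb M\subset\operatorname{int}K_2$.

**Proposition 4.3.** *For each $j\ge2$ there is $\lambda=\lambda_j\in(0,\frac12]$, independent of $\alpha$, with the following property. Define*
$$m_j(\alpha,\varepsilon)=\inf\big\{\mathcal L_\varepsilon(\mathrm x)+\lambda\big(q_2(T)-q_2(0)-\bar\beta T\big)\big\},$$
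*where the infimum is over $T\in[0,1]$ and paths $\mathrm x:[0,T]\to K_j\times[1-\lambda,1+\lambda]^2$. Then $\liminf_{\varepsilon\to0}m_j(\alpha,\varepsilon)\ge0$ for every Diophantine $\alpha$.*

*Proof.* It suffices to consider paths whose action is bounded independently of $\varepsilon$.

**Step 1: Reduction to the torus.** Consider the components of $\{t:y(t)\notin\mathsf C\}$ on which $y$ leaves $\mathsf U$. By Lemma 3.3 their number is bounded. On them $\beta\ge\beta_0$. The rest of $[0,T]$ is a bounded number of *safe intervals*, on which $y\in\mathsf U$.

Let $\tilde a=y'-R_{\rm fast}$. By Lemma 2.1(1), $\tilde a$ is bounded in $L^1(d\tau)+L^2(d\tau)$. On a safe interval, Proposition 3.2 gives
$$(\sqrt\Phi)'\le-c\sqrt\Phi+C|\tilde a|,\qquad z'=F(z,q_1)+a,\qquad|a|\le C(|\tilde a|+\sqrt\Phi).$$
By Young's convolution inequality, $\sqrt\Phi$ is bounded in $L^2(d\tau)$. Hence $a$ is bounded in $L^1(d\tau)+L^2(d\tau)$. Since the fast duration is at most $1/\varepsilon$, we obtain, over the safe intervals,
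$$\int(|a|+\sqrt\Phi)\,d\tau\le C\varepsilon^{-1/2}.\tag{4.2}$$
Moreover, for fixed $S,\eta>0$, only a bounded number of disjoint intervals of fast length at most $S$ can have $\int|a|\,d\tau\ge\eta$.

**Step 2: Crossing a resonance.** For each $n\ge3$ there are $S_n,\eta_n>0$ with the following property. Suppose that $s(\tau_0)=1/n$, that $(-1)^nr(\tau_0)\le\frac12$, and that $[\tau_0,\tau_0+S_n]$ lies in a safe interval. Then
$$\int_{\tau_0}^{\tau_0+S_n}|a|\,d\tau\ge\eta_n.$$

Indeed, suppose first that $a=0$. The $n$-th term in the $w$-equation is then a constant of modulus at least $\kappa2^{-n-2}$. All other terms have frequency at least $1/n$, so their sum has a bounded integral. Thus $w$ moves by more than $10$ in some fixed time $S_n$. By Gronwall's inequality, it moves by more than $9$ whenever $\int|a|\,d\tau$ is small enough. This is impossible in $\mathsf U$, where $w\in(-\pi,\pi)^2$.

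**Step 3: Switches are rare.** Fix $\Lambda\ge1$. Divide each safe interval into *windows* of length $\ell=\Lambda\sqrt\varepsilon$, and discard a final piece of length between $\ell$ and $2\ell$. Shorter safe intervals are discarded entirely. Call a window *bad* if it contains both a time with $s<0$ and a time with $s>\frac12$.

Fix $N\ge4$. A bad window contains times $\tau_3,\dots,\tau_N$, in monotone order, with $s(\tau_n)=1/n$. If $(-1)^nr(\tau_n)\le\frac12$ for some $n$, then Step 2 applies. By Step 1, the number of such windows is bounded independently of $\varepsilon$. Otherwise $r$ changes by at least $1$ between consecutive $\tau_n$, so $\int|a|\,d\tau\ge N-3$ on the window. By (4.2), there are at most $C\varepsilon^{-1/2}/(N-3)$ windows of this kind.

Since $N$ is arbitrary, the bad windows have total length $o(1)$.

**Step 4: The average velocity of $q_1$ vanishes.** On a window $[t_0,t_0+\ell]$ that is not bad, put
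$$\omega(t)=\pm\sin^2\big(\pi(t-t_0)/\ell\big).$$
Take the plus sign if $s\ge0$ throughout the window. Otherwise $s\le\frac12$ throughout, and we take the minus sign. Put $\omega=0$ at all other times.

Since $\alpha$ is Diophantine, $g=(\partial_\chi+\alpha\partial_\phi)\varphi$ for a smooth function $\varphi$ on $\mathbb T^2$. On a safe interval, $\tilde w=w_3-\kappa\xi\varphi$ is bounded, and
$$\varepsilon\,\frac{d\tilde w}{dt}=\kappa(q_1-1)+O_\alpha(|a|).$$
Both $\omega$ and $\dot\omega$ vanish at the ends of each window $J$. Two integrations by parts give
$$\Big|\int_J\omega\dot q_1\,dt\Big|\le C_\alpha\Big(\frac\varepsilon\ell+\frac1\ell\int_J|a|\,dt\Big).$$
Summing over the windows and using (4.2), we obtain
$$\Big|\int_0^T\omega\dot q_1\,dt\Big|\le C_\alpha/\Lambda.\tag{4.3}$$

**Step 5: The slow action.** Test the Legendre transform with the momentum $-\lambda(\omega,1)$. Since $|q_i-1|\le\lambda$, Proposition 3.2(3) gives
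$$L_{\rm slow}+\lambda\dot q_2+\lambda\omega\dot q_1\ge\lambda(\beta+\omega\operatorname{Re}Z_\sigma)-C_j\lambda^2,\tag{4.4}$$
where $C_j$ does not depend on $\alpha$.

On a window that is not bad, our choice of sign gives $1-s^2+\omega s\ge|\omega|/4$. Hence $\beta+\omega\operatorname{Re}Z_\sigma\ge|\omega|/4-C\sqrt\Phi$ there, and the mean of $|\omega|/4$ is $\frac18$. Outside the safe intervals, $\beta\ge\beta_0$. The remaining times have total length $o(1)$, and $\beta\ge0$ on them. With (4.2), this shows
$$\int_0^T(\beta+\omega\operatorname{Re}Z_\sigma)\,dt\ge2\bar\beta T-o(1).$$
Choose $\lambda\le\bar\beta/C_j$. Integrating (4.4) and using (4.3), we get $\liminf_\varepsilon m_j\ge-C_\alpha/\Lambda$. Now let $\Lambda\to\infty$. ∎

## 5. Nonconvergence of the solutions of (HJE$_\varepsilon$)

In this section we combine the two estimates. Let $(\mathrm L_k)$ be the property that $m_j(\alpha,\varepsilon)>-1/k$ for $2\le j\le k$.

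**Proof of (I).** Put $K_0=\mathbb M\times\{\mathbf 1\}$.

**Step 1: Choice of $\alpha$.** Fix $\varepsilon$. By Lemma 2.1(2), the action of a fixed path is continuous in $\alpha$. The continuity is uniform over paths of bounded action and duration, so $m_j(\cdot,\varepsilon)$ is continuous too. Hence $(\mathrm U_k)$ and $(\mathrm L_k)$ are open conditions on $\alpha$.

The set of $\alpha$ for which $(\mathrm U_k)$ holds for some $\varepsilon<1/k$ is open and contains the rationals. The corresponding set for $(\mathrm L_k)$ is open and contains the Diophantine numbers. By Baire's theorem, the intersection of all these sets is a dense $G_\delta$. Fix $\alpha$ in it. Choose $\varepsilon_k'<1/k$ satisfying $(\mathrm U_k)$, and $\varepsilon_k''<1/k$ satisfying $(\mathrm L_k)$.

**Step 2: The lower bound in (a).** Choose $j$ with $\overline\Omega\subset K_j\times\mathbb R^2$, and let $\lambda=\lambda_j$. By Lemma 2.1(1), $|\dot q|\le L_{\rm slow}+C_1$ in the new clock. Choose $T_1\le1$ with $C_1T_1\le\lambda/2$ and $T_1\le t_0\min_{K_j}\varrho$. Put $\eta_1=\bar\beta T_1/4$.

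Let $\eta$ be small, $t\ge t_0$ and $\varepsilon=\varepsilon_k''$. Suppose that a path of original duration $t$ ends with $|q-\mathbf 1|\le\eta$ and satisfies $u_0(\mathrm x(0))+\mathcal L_\varepsilon(\mathrm x)\le\eta$. In the new clock its duration $T$ is at least $T_1$. On $[T-T_1,T]$ we have $|q-\mathbf 1|\le2\eta+\lambda/2\le\lambda$. So $(\mathrm L_k)$ gives, for small $\eta$ and large $k$,
$$q_2(T-T_1)\le1+\eta-\bar\beta T_1+\frac{\eta+1/k}\lambda\le1-2\eta_1.$$
On the other hand, $q_2(0)\ge1-\sqrt\eta\ge1-\eta_1$. The path therefore crosses the layer $1-2\eta_1\le q_2\le1-\eta_1$ downward. The drift of $q_2$ is positive in this layer. By Lemma 2.1(3), the crossing costs at least a constant independent of $\eta$ and $k$. For small $\eta$ this is a contradiction.

Thus $u^{\varepsilon_k''}\ge\eta$ on $\{|q-\mathbf 1|\le\eta\}\times[t_0,\infty)$ for all large $k$.

**Step 3: The upper bound in (a).** Let $\mathcal O$ be the $\eta'$-neighborhood of $\mathbb M^\dagger\times\{\mathbf 1\}$, where $\eta'<\eta$ is small. Given $x\in\mathcal O$, follow the path of $(\mathrm U_k)$ and then that of Lemma 4.2. For large $k$, the combined path lies in $\Omega$ and has original duration greater than $t$. Its final piece of duration $t$ is admissible for $u^{\varepsilon_k'}(x,t)$, and it starts where $u_0\le C\eta'^2$. Hence $\limsup_ku^{\varepsilon_k'}(x,t)\le C\eta'$. This is at most $\eta/2$ for small $\eta'$.

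**Step 4: Proof of (b).** Let $\Omega=\operatorname{int}K_2\times(1-\lambda_2,1+\lambda_2)^2$. A path of original duration $t$ has new duration $T\ge t\min_{K_2}\varrho$. Cut it into at most $T+1$ pieces of duration at most $1$, and apply $(\mathrm L_k)$ to each. This gives
$$\mathcal L_{\varepsilon_k''}\ge\lambda_2\bar\beta T-2\lambda_2^2-(T+1)/k,$$
and the lower bound follows.

For the upper bound, follow the path of $(\mathrm U_k)$. Then move $q$ to its target in unit time while $y$ follows the fast drift on $\mathbb M$. Finally move $y$ to its target along a segment in unit fast time. The total action is bounded independently of $k$ and $x$. Keep the final piece of duration $t$. ∎

We draw two consequences. Let $X^{h,\varepsilon}$ be the reaction process in volume $1/h$, started at $x^*$. It jumps by $\pm h\gamma_r$ at rate $\Psi_r^\pm/h$ for slow $r$, and at rate $\Psi_r^\pm/(h\varepsilon)$ for fast $r$.

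**Corollary 5.1.** *Take $\alpha$ as in (I) and $T>0$.*

1. *For $\Omega\supset K_0$, let $\mathcal I_\varepsilon(q)$ be the infimum of $\mathcal L_\varepsilon(y,q)$ over all $y$ such that $(y,q)$ lies in $\overline\Omega$. Then $\mathcal I_\varepsilon$ has no $\Gamma$-limit in $C([0,T];\mathbb R^2)$.*
2. *There is $h_0(\varepsilon)>0$ with the following property. Whenever $h=h(\varepsilon)\le h_0(\varepsilon)$, the slow component of $X^{h,\varepsilon}$ on $[0,T]$ satisfies no large deviation principle with speed $1/h$ as $\varepsilon\to0$.*

*Proof.* (1) Along $\varepsilon_k'$, the initial pieces of the paths in $(\mathrm U_k)$ have slow components converging to the constant $\mathbf 1$, and their action tends to zero. Along $\varepsilon_k''$, property $(\mathrm L_k)$ bounds the action below by a positive constant on a neighborhood of that constant path.

(2) For fixed $\varepsilon$, modify the intensities outside a compact subset of $\mathbb R^{22}_+$ so that their logarithms are bounded and Lipschitz. The process then satisfies the path large deviation principle with its action as rate function [ShW95, Chapter 5]. Let $B_\eta$ be the event $\sup_{[0,T]}|q-\mathbf 1|\le\eta$.

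For $\varepsilon=\varepsilon_k'$ and large $k$, property $(\mathrm U_k)$ gives $\liminf_{h\to0}h\log\mathbb P(B_{2/k})\ge-1/k$.

For $\varepsilon=\varepsilon_k''$, a path in $B_\eta$ either reaches $\{\Phi\ge\Phi_0\}$ or stays in the tube. Lemma 3.3 bounds the action in the first case, and $(\mathrm L_k)$ bounds it in the second. Both bounds use only the path up to its exit from the tube. Hence $\limsup_{h\to0}h\log\mathbb P(B_\eta)\le-\eta$ for some $\eta>0$ and all large $k$.

Choose $h_0$ so that both estimates hold up to an error $1/k$ for $h\le h_0$. By the first, any rate function would vanish at the constant path. The large deviation lower bound would then contradict the second. ∎

**Corollary 5.2.** *There are a reversible network and a nonempty open set of rate constants such that, for every choice in this set, $u^\varepsilon$ fails to converge at some interior points, for a suitable domain and well-prepared datum.*

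*Proof.* Replace each reaction $r$ in (I) by two copies, each with its own new catalyst. Suppose that their rate constants satisfy
$$k_{r,1}^+/k_{r,1}^-<k_r^+/k_r^-<k_{r,2}^+/k_{r,2}^-.$$
This is an open condition. It implies that there are positive catalyst concentrations $e_{r,i}$ with $\sum_ie_{r,i}k_{r,i}^\pm=k_r^\pm$. These concentrations are conserved, and at these values the Hamiltonian is that of (I). ∎

## 6. Convergence without assumptions on the equilibria

In this section the network is arbitrary, $\Omega$ is convex, and $u_0$ is well prepared. We use the following theorem of Stromquist and Woodall [SW85].

*Let $\mu_1,\dots,\mu_n$ be finite nonatomic measures on an interval $J$, and let $\vartheta\in[0,1]$. Then there is a union $J'$ of at most $n$ intervals with $\mu_i(J')=\vartheta\mu_i(J)$ for all $i$.*

### 6.1. Almost monotonicity in $\varepsilon$

Fix $x\in\Omega$ and $T>0$, and put $U^\varepsilon=u^\varepsilon(x,T)+1+\max|u_0|$. Constants may depend on $x$, $T$ and $u_0$.

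**Proposition 6.1.** *Suppose that $V_S\le(1+\omega_1)V+\omega_2$ for some $S$, $\omega_1\geq0$ and $\omega_2>0$. Let $\varepsilon'\le\varepsilon$ and $\ell\le\eta$, and put*
$$\mathsf e=\eta+\omega_1+\frac{\varepsilon S+\omega_2}\ell+\frac{\ell^2}{\eta\varepsilon'}.$$
*If $\mathsf e$ is small enough, then $U^\varepsilon\le(1+C\mathsf e)U^{\varepsilon'}$. Under (NF), the last term of $\mathsf e$ can be omitted.*

*Proof.* Let $\mathrm x$ be a path on $[0,T]$ that ends at $x$. Write $\dot{\mathrm x}=v_s+v_f/\varepsilon'$ with the optimal splitting, and put $A=1+\mathcal L_{\varepsilon'}(\mathrm x)$.

We will modify the path several times by moving it a distance $O(\ell)$ and multiplying velocities by $1+O(\ell)$. By Lemma 2.1(2), each such modification multiplies the action by at most $1+C\eta$. It also adds at most $C\ell$ per unit time and $C\ell^2/\eta$ per unit fast time.

**Step 1: Freezing the slow motion.** Contract the path toward $x$ by a factor $1-C\ell$, so that it stays at distance at least $\ell$ from $\partial\Omega$. By Lemma 2.1(1), $\int(1+|v_s|)\le CA$. So we can cut $[0,T]$ into $n\le CA/\ell$ windows $J$ with $\int_J(1+|v_s|)\le\ell$.

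On $J=[t_0,t_1]$ put $\mathrm y(t)=\mathrm x(t)-\int_{t_0}^tv_s$. This path lies in $\overline\Omega$, is within $\ell$ of $\mathrm x$, and moves by the fast reactions alone.

**Step 2: Cutting.** Let $\vartheta=\varepsilon'/\varepsilon$. Choose a union $J'\subset J$ of at most $2I+2$ intervals that carries exactly the fraction $\vartheta$ of the integral over $J$ of each of the functions
$$1,\qquad(v_{s,i})^+,\qquad(v_{s,i})^-,\qquad L_{\rm slow}(\mathrm x,v_s).$$
Keep the pieces of $\mathrm y$ and $v_s$ over $J'$, and stretch their time by $1/\vartheta$. At scale $\varepsilon$, these pieces of $\mathrm y$ have the same fast durations and fast actions as they had at scale $\varepsilon'$. Their total duration, slow displacement and slow action equal those of the whole window $J$.

On each interval of $J\setminus J'$, replace $\mathrm y$ by a path with the same endpoints and fast duration at most $S$. We can do this with fast action at most $1+\omega_1$ times the old one, plus $2\omega_2$. On these new pieces set $v_s=0$.

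**Step 3: Reassembling.** Add the integral of the new $v_s$, which has size $O(\ell)$, to the new $\mathrm y$. The result starts at $\mathrm x(t_0)$ and ends at $\mathrm x(t_1)$. On the retained pieces it is within $C\ell$ of the corresponding old points.

Concatenate over the windows, and contract toward $x$ once more to return to $\overline\Omega$. We obtain a path $\tilde{\mathrm x}$ that ends at $x$. Its duration is $T+T'$, where $0\le T'\le Cn\varepsilon S$. The total fast time before and after the cutting is at most $CA/\varepsilon'$. Adding the errors gives
$$u_0(\tilde{\mathrm x}(0))+\mathcal L_\varepsilon(\tilde{\mathrm x})\le u_0(\mathrm x(0))+\mathcal L_{\varepsilon'}(\mathrm x)+CA\mathsf e.$$

**Step 4: Restoring the duration.** Delete the initial piece of duration $T'$. Since $\nabla u_0\perp\Gamma_{\rm fast}$, Lemma 2.1(1) gives
$$u_0(\tilde{\mathrm x}(T'))-u_0(\tilde{\mathrm x}(0))\le C\int_0^{T'}|\tilde v_s|\le\int_0^{T'}L_{\rm slow}+CT'.$$
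So the deletion increases the total cost by at most $CT'\le CA\mathsf e$. For a minimizing sequence of paths we have $\limsup A\le U^{\varepsilon'}$, and the claim follows.

Under (NF), contract only the component $z$. Then all modifications of size $O(\ell)$ affect only $z$, on which $L_{\rm fast}$ does not depend. The error $\ell^2/\eta$ therefore never occurs. ∎

**Proof of (II).** Assume (SC). Put $a=\theta/12$ and take
$$\ell=\varepsilon^{1/2+a},\qquad\eta=\varepsilon^a,\qquad S=\varepsilon^{-1/2+2a}.$$
For $\varepsilon'\in[\varepsilon/2,\varepsilon]$, every term of $\mathsf e$ is $O(\varepsilon^a)$. In particular,
$$S^{-1-\theta}/\ell=\varepsilon^{\theta/2-3a-2a\theta}\le\varepsilon^a.$$
The errors are summable over dyadic scales. Hence, for small $\varepsilon$,
$$U^\varepsilon\le(1+C\varepsilon^{\theta/12})\,U^{\varepsilon'}\qquad\text{for all }\varepsilon'\le\varepsilon.$$
Letting $\varepsilon'\to0$ and then $\varepsilon\to0$ gives $\limsup U^\varepsilon\le\liminf U^\varepsilon$.

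Now assume (NF). All fast motion takes place in one compact convex slice of $\overline{\Omega_y}$, determined by $x$. Only this slice is used in Proposition 6.1. Two points in it are joined at unit speed with action at most $C$ times their distance. Since $V_S\downarrow V$ pointwise, a finite net shows that the convergence is uniform on the slice.

Given $\ell$, choose $S$ with $V_S\le V+\ell^2$, and take $\eta=\ell$. Proposition 6.1 gives $\limsup U^\varepsilon\le(1+C\ell)\liminf U^\varepsilon$. Let $\ell\to0$. ∎

### 6.2. Networks satisfying the shortcut condition

A *fiber* is a set $\overline\Omega\cap(x+\Gamma_{\rm fast})$. Hyperbolicity refers to the fast flow within $x+\Gamma_{\rm fast}$.

**Proposition 6.2.** *Condition (SC) holds in each of the following cases.*

1. *$\dim\Gamma_{\rm fast}=1$.*
2. *In each fiber, the chain recurrent part of the maximal invariant set of the fast flow is a finite union of hyperbolic equilibria and of hyperbolic basic sets contained in $\Omega$.*

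Case (2) includes hyperbolic limit cycles and uniformly hyperbolic chaotic sets. It also includes detailed-balanced fast reactions. For these, the relative entropy is a strict Lyapunov function and the positive equilibrium is a hyperbolic sink.

*Proof.* By convexity, $V_1$ is bounded. So we need only consider large $S$.

(1) Parametrize the line $x+\Gamma_{\rm fast}$ by $y\in\mathbb R$. The drift $b(y)$ is a polynomial of degree at most some $k\ge1$. It is not identically zero. Indeed, where the line leaves the orthant, the inward direction of each reaction vanishes to lower order than its reverse. By compactness and the Remez inequality, $|\{|b|\le\rho\}|\le C\rho^{1/k}$ uniformly over the fibers.

Let $y_0<y_1$, the other order being symmetric. Let $p(y)\ge0$ be the largest zero of $H_{\rm fast}(y,\cdot)$. Every path from $y_0$ to $y_1$ has action at least $\int_{y_0}^{y_1}p\,dy$. The velocity $\partial_pH_{\rm fast}(y,p(y))$ is at least $c|b(y)|$, and it costs exactly $p(y)$ per unit length.

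Use this velocity where $|b|>\rho$, and the velocity $\rho$ elsewhere. The duration is at most $C/\rho$, and the extra action is at most $C\rho^{1+1/k}$. Thus (SC) holds with $\theta=1/k$.

(2) By compactness, it suffices to treat the fibers near a given one. Let $\Lambda_1,\dots,\Lambda_M$ be its chain classes. We use the same symbols for their continuations to nearby parallel classes. The following standard consequences of chain recurrence and hyperbolicity hold with uniform constants [FH19].

- A sufficiently accurate pseudo-orbit in the fiber, of large duration $R$, has a piece of duration at least $cR$ in a small fixed neighborhood of one $\Lambda_i$.
- By shadowing and local maximality, if its errors are at most $\delta$, the midpoint of that piece is within $C(\delta+e^{-cR})$ of $\Lambda_i$.
- Any two points of $\Lambda_i$ are within $Ce^{-cR}$ of the ends of an orbit segment in $\Lambda_i$ of duration at most $R$.

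A path with small fast action $\mathcal A$ is a pseudo-orbit with $\delta=O(\sqrt{\mathcal A})$. By the third fact, two points of the fiber within $\rho$ of $\Lambda_i$ can be joined in time $R+2$ with action $C(\rho^2+e^{-cR})$. For an equilibrium, use the straight segment between them, which lies in $\overline\Omega$.

Now take a nearly optimal path of duration greater than $S$. Its action $\mathcal A$ is bounded. Cut it into blocks of duration between $S/(8M+8)$ and $S/(4M+4)$. Each block has a piece of duration $R=\sqrt S$ with action $O(\mathcal A/\sqrt S)$. In that piece, mark a point within $\rho$ of some $\Lambda_i$, where
$$\rho^2\le C\big(\mathcal A/\sqrt S+e^{-c\sqrt S}\big).$$

Follow the path to the first marked point, and join that point directly to the last marked point belonging to the same $\Lambda_i$. Continue to the next marked point and repeat. There are at most $M$ such shortcuts, and the new path has duration at most $S$. Its extra action is at most $C(\mathcal A/\sqrt S+e^{-c\sqrt S})$. Thus (SC) holds with $\theta=\frac12$. ∎

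**Remark 6.3.** By (4.1), the switch responsible for (I) can be made in fast time $S$ with action $O(S^{-1}\log^8S)$. It misses the rate in (SC) by an arbitrarily small power of $S$. We do not claim this bound for all transitions of that network.
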